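\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lip}{\operatorname{lip}_a}
\newcommand{\VF}{\mathcal{VF}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Spectral Ricci lower bounds\\ and volume preserving intrinsic flat convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several classical theorems on lower Ricci bounds have recently been extended to the spectral condition $\lambda_1(-\gamma\Delta+\Ric)\geq\lambda$. A basic feature of the pointwise condition is its stability under limits which do not control any derivative of the metric. In this note we prove that the spectral condition is stable too. If $\gamma\leq\frac{n-1}{n-2}$, it passes to smooth limits of closed $n$-manifolds under volume preserving intrinsic flat convergence, and under uniform convergence of the metrics. No further assumption is made on the curvature, the topology or the eigenfunctions. For $n\geq5$ the range is optimal: for any larger $\gamma$, every closed oriented manifold is the volume preserving intrinsic flat limit of a sequence along which the first eigenvalue tends to $+\infty$.
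\end{abstract}

\section{Introduction}

Curvature involves two derivatives of the metric, and yet lower curvature bounds often survive very weak limits. For the Ricci tensor this is explained by the theory of Lott--Villani \cite{LV} and Sturm \cite{St}. For the scalar curvature, stability under uniform convergence is due to Gromov \cite{Gr}, with a second proof by Bamler \cite{Ba}. The search for weaker topologies with the same property has given a central place to the intrinsic flat convergence of Sormani--Wenger \cite{SW}, coupled with convergence of the total volume ($\VF$ convergence for short); see \cite{So}.

We are concerned with Ricci bounds in the spectral sense. Given a closed Riemannian $n$-manifold $M$, let $\rho(x)$ be the least eigenvalue of the Ricci tensor at $x$, and for $\gamma\geq0$ set
\[
\lambda_\gamma(M):=\inf\left\{\int_M \gamma|d\varphi|^2+\rho\,\varphi^2\ :\ \varphi\in C^\infty(M),\ \int_M\varphi^2=1\right\}.
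\]
For $\gamma=0$ the condition $\lambda_\gamma\geq\lambda$ reads $\Ric\geq\lambda$. It gets weaker as $\gamma$ grows, and for $\gamma>0$ it allows the curvature to be very negative on small sets.

This condition has been studied by many authors, among them Li--Wang \cite{LW}, Bour--Carron \cite{BC} and Carron--Rose \cite{CR}, and it enters the solution of the stable Bernstein problem in $\R^5$ \cite{CLMS}. Antonelli--Xu proved a sharp volume comparison theorem for $\gamma\leq\frac{n-1}{n-2}$ \cite{AX1}. They also showed that for larger $\gamma$ the strict bound is preserved by connected sums \cite{AX2}. We refer to \cite{ALS} for more recent developments.

It is natural to ask for which $\gamma$ the spectral bound is stable. To our knowledge this was not known for any $\gamma>0$ in dimension $n\geq3$, even under uniform convergence. The closest results are the following. For $\gamma=0$, stability under $\VF$ convergence follows from \cite{LV,St} and from the work of Matveev--Portegies \cite{MP}. Portegies \cite{Po} proved that the eigenvalues of the Laplacian, without potential, are upper semicontinuous under $\VF$ convergence. Carron--Mondello--Tewodrose \cite{CMT} studied limits under a Kato-type smallness assumption, which yields a positive supersolution with two-sided bounds. In our setting the potentials $\rho$ do not converge, and no such bounds are available.

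The main result of the note is the following.

\begin{theorem}\label{T:intro}
Let $M$ be a closed oriented Riemannian manifold of dimension $n\geq2$, and let $\gamma\geq0$.
\begin{enumerate}
\item[(i)] If $(n-2)\gamma\leq n-1$, then every sequence of closed oriented Riemannian $n$-manifolds $M_i$ converging to $M$ in the $\VF$ sense satisfies
\[
\limsup_{i\to\infty}\lambda_\gamma(M_i)\leq\lambda_\gamma(M).
\]
\item[(ii)] If $(n-2)\gamma>\max\{n-1,4\}$, then there is such a sequence with $\lambda_\gamma(M_i)\to+\infty$.
\end{enumerate}
In particular, for $n\geq5$ the condition $\lambda_\gamma\geq\lambda$ is stable under $\VF$ convergence if and only if $\gamma\leq\frac{n-1}{n-2}$.
\end{theorem}

We prove (i) under the weaker convergence of Definition \ref{D:meas}. This also covers uniform convergence, and convergence in measure of uniformly bi-Lipschitz metrics. The proof compares harmonic forms on $M_i$ with harmonic forms on $M$. Harmonic functions have been used in a related way by Mazurowski--Yao \cite{MY1,MY2} for the scalar curvature in dimension three. The cases left open are listed in Remark \ref{R:open}.

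\section{Background material}

All manifolds are smooth and connected. The manifolds $M$ and $M_i$ are closed, oriented and of dimension $n\geq2$. Integrals are taken with respect to the Riemannian volume, and we write $\vol_i$ and $\rho_i$ for the volume and the least Ricci eigenvalue of $M_i$. We identify $1$-forms with vector fields, so that $\Delta=\dv d$.

\subsection{Spectral Ricci bounds}

Let $\gamma>0$ and suppose that $\lambda_\gamma(M)\geq\lambda$. Since $\rho$ is Lipschitz, the operator $-\gamma\Delta+\rho$ has a positive first eigenfunction $u\in C^2(M)$. The $C^1$ form $V:=\gamma\,d\log u$ then satisfies
\begin{equation}\label{E:ricc}
\dv V+\frac{|V|^2}{\gamma}\leq\rho-\lambda .
\end{equation}

We call a smooth $1$-form $\alpha$ on an open set \emph{harmonic} if it is closed and coclosed. Let $s:=(|\alpha|^2+\varepsilon^2)^{1/2}$ with $\varepsilon\geq0$. Wherever $s>0$, Bochner's formula gives, for every $\beta\in\R$,
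\begin{equation}\label{E:boch}
\Delta\log s+\beta|d\log s|^2=\frac{|\nabla\alpha|^2+\Ric(\alpha,\alpha)}{s^2}-(2-\beta)|d\log s|^2 .
\end{equation}
The next lemma is a version of the classical computation behind vanishing theorems under spectral assumptions; see \cite{PRS,LW,BC}.

\begin{lemma}\label{L:boch}
Let $\beta\in(0,1)$ satisfy $\frac{n-2}{n-1}\leq\beta\leq\frac1\gamma$, and put $\kappa:=\frac1\gamma-\beta$. Let $V$ be a $C^1$ solution of \eqref{E:ricc}, let $\alpha$ be harmonic, and let $\varepsilon>0$. Then $Y:=d\log s-V$ satisfies
\begin{equation}\label{E:key}
\dv(s^{2\beta}Y)\geq s^{2\beta}\left(\lambda+\beta|Y|^2+\kappa|V|^2\right)-\varepsilon^{2\beta}|\rho| .
\end{equation}
\end{lemma}

\begin{proof}
Put $L:=d\log s$. The tensor $\nabla\alpha$ is symmetric and trace free, so $|ds|^2\leq\frac{n-1}{n}|\nabla\alpha|^2$. Since $2-\beta\leq\frac{n}{n-1}$, formula \eqref{E:boch} yields
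\[
\dv L\geq\rho-\rho\,\varepsilon^2s^{-2}-\beta|L|^2 .
\]
Combining this with \eqref{E:ricc} we get
\begin{align*}
s^{-2\beta}\dv(s^{2\beta}Y)&=\dv L-\dv V+2\beta\langle L,L-V\rangle\\
&\geq\lambda+\beta|L|^2-2\beta\langle L,V\rangle+\frac{|V|^2}{\gamma}-\rho\,\varepsilon^2s^{-2}\\
&=\lambda+\beta|Y|^2+\kappa|V|^2-\rho\,\varepsilon^2s^{-2}.
\end{align*}
Finally $\varepsilon^2s^{2\beta-2}\leq\varepsilon^{2\beta}$, because $s\geq\varepsilon$ and $\beta<1$.
\end{proof}

\subsection{Notions of convergence}

We say that $M_i\to M$ in the $\VF$ sense if the intrinsic flat distance between $M_i$ and $M$ tends to zero and $\vol_i(M_i)\to\vol(M)$. By \cite[Theorem 4.2]{SW}, all the manifolds then admit distance preserving embeddings into one complete separable metric space $X$, in which their integration currents converge weakly. This means that
\begin{equation}\label{E:curr}
\int_{M_i}f\,d\pi_1\wedge\dots\wedge d\pi_n\longrightarrow\int_M f\,d\pi_1\wedge\dots\wedge d\pi_n
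\end{equation}
for all Lipschitz functions $f,\pi_1,\dots,\pi_n$ on $X$ with $f$ bounded. The mass measures of these currents are the Riemannian volumes, and the mass of an open set is lower semicontinuous under weak convergence \cite{AK}. Since the total masses converge, it follows that
\begin{equation}\label{E:mass}
\vol_i\to\vol\quad\text{weakly as measures on }X .
\end{equation}

We will use two more known results. In the first one, $\lip f(x)$ denotes the limit as $r\to0$ of the Lipschitz constant of $f$ on the ball $B_r(x)$ of its domain. It is an upper semicontinuous function of $x$.

\begin{theorem}[Di Marino--Gigli--Pratelli \cite{DGP}]\label{T:ext}
Every real Lipschitz function $f$ on a subset $A$ of a metric space has a Lipschitz extension $\tilde f$ to the whole space with $\lip\tilde f=\lip f$ on $A$.
\end{theorem}

\begin{theorem}[Allen--Perales--Sormani \cite{APS}]\label{T:APS}
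Let $g_i\geq g$ be Riemannian metrics on $M$ with uniformly bounded diameters and $\vol(M,g_i)\to\vol(M,g)$. Then $(M,g_i)\to(M,g)$ in the $\VF$ sense.
\end{theorem}

The convergence that we actually work with is the following. We denote by $SO$ the set of orientation preserving linear isometries between two given tangent spaces.

\begin{definition}\label{D:meas}
We say that $M_i\to M$ \emph{in measure} if there are open sets $U_i\subset M_i$, locally Lipschitz maps $F_i:U_i\to M$, and Lipschitz functions $\chi_i:M_i\to[0,1]$ with compact support in $U_i$, such that $|dF_i|$ and $|d\chi_i|$ are uniformly bounded and:
\begin{enumerate}
\item[(a)] $\vol_i(\{\chi_i<1\})\to0$;
\item[(b)] $\int_{U_i}f\circ F_i\to\int_Mf$ for every $f\in C(M)$;
\item[(c)] $\vol_i(\{\dist(dF_i,SO)>t\})\to0$ for every $t>0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:fixed}
Let $g_i$ be metrics on $M$ with $g_i\geq cg$ for some $c>0$. Suppose that $g_i\to g$ in $\vol_g$-measure and that the total volumes converge. By Scheff\'e's lemma the volume densities converge in $L^1$. Hence Definition \ref{D:meas} holds with $F_i=\mathrm{id}$ and $\chi_i=1$. This applies to uniformly convergent metrics, and to uniformly bi-Lipschitz metrics converging in measure. In these cases orientability is not needed for what follows, since $\lambda_\gamma$ does not change on passing to the orientation cover.
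\end{remark}

\section{Stability of spectral Ricci bounds}

In this section we prove Theorem \ref{T:intro} in the following more precise form.

\begin{theorem}\label{T:main}
Let $\gamma\geq0$, and let $g$ be the metric of $M$.
\begin{enumerate}
\item[(i)] If $(n-2)\gamma\leq n-1$ and $M_i\to M$ in the $\VF$ sense or in measure, then $\limsup_i\lambda_\gamma(M_i)\leq\lambda_\gamma(M)$.
\item[(ii)] If $(n-2)\gamma>\max\{n-1,4\}$, there are smooth functions $w_i$ on $M$ such that
\[
1\leq w_i\leq C(n,\gamma),\qquad\vol(\{w_i\neq1\})\to0,\qquad\lambda_\gamma(M,w_i^2g)\to+\infty .
\]
\end{enumerate}
\end{theorem}

By Theorem \ref{T:APS} and Remark \ref{R:fixed}, the sequence in (ii) converges to $(M,g)$ both in the $\VF$ sense and in measure. Each of the two statements has its own subsection.

\subsection{$(n-2)\gamma\leq n-1\implies$ stability}

After passing to a subsequence, it is enough to assume that $\lambda_\gamma(M_i)\geq\lambda$ for some $\lambda\in\R$ and all $i$, and to prove that $\lambda_\gamma(M)\geq\lambda$. We may take $\gamma>0$. Indeed $\lambda_0(M_i)\leq\lambda_\gamma(M_i)$, and $\lambda_\gamma(M)\to\lambda_0(M)$ as $\gamma\downarrow0$.

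By the assumption on $\gamma$ we can fix $\beta$ and $\kappa$ as in Lemma \ref{L:boch}. Let $V_i$ be a $C^1$ solution of \eqref{E:ricc} on $M_i$. Our goal is to produce a weak solution on $M$. We have no direct bound on $V_i$. We will instead bound its difference from $d\log|\alpha|$ for suitable harmonic forms $\alpha$, and then show that the resulting limit does not depend on $\alpha$.

\medskip
\noindent{\bf Step 1.} From currents to maps.

\begin{proposition}\label{P:VF}
If $M_i\to M$ in the $\VF$ sense, then $M_i\to M$ in measure.
\end{proposition}

\begin{proof}
As in the volume estimates of Burago--Ivanov \cite{BI}, we bound a Jacobian by a trace. By Nash's theorem there is a smooth Riemannian embedding $\iota=(\iota^1,\dots,\iota^N):M\to\R^N$. Extend its components to $X$ by Theorem \ref{T:ext}, obtaining a Lipschitz map $\Phi:X\to\R^N$. The function $\sum_A(\lip\Phi^A)^2$ is upper semicontinuous, and on $M$ it equals $\sum_A|d\iota^A|^2=n$.

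Let $\Pi$ be the nearest point projection onto $\iota(M)\cong M$, defined on a closed tubular neighbourhood. Its differential has operator norm $1$ along $\iota(M)$. Choose $r>0$ so that $\Phi$ maps $U:=\{\dist(\cdot,M)<3r\}$ into this neighbourhood. Let $\chi:X\to[0,1]$ be Lipschitz, equal to $1$ where $\dist(\cdot,M)\leq r$ and to $0$ where $\dist(\cdot,M)\geq2r$. Set
\[
U_i:=U\cap M_i,\qquad F_i:=\Pi\circ\Phi|_{U_i},\qquad\chi_i:=\chi|_{M_i}.
\]
The differentials of $F_i$ and $\chi_i$ are uniformly bounded. Since $\Pi\circ\Phi$ is the identity on $M$, conditions (a) and (b) follow from \eqref{E:mass}.

Let $|dF_i|$ be the Hilbert--Schmidt norm and $J_i$ the signed Jacobian of $F_i$. Since $M$ is compact, for every $t>0$ there is a neighbourhood of $M$ in $X$, independent of $i$, on which $|dF_i|^2\leq n+t$ almost everywhere. By \eqref{E:mass}, $(|dF_i|^2-n)_+\to0$ in measure. The arithmetic-geometric mean inequality gives $J_i\leq(|dF_i|^2/n)^{n/2}$, so $(J_i-1)_+\to0$ in measure as well.

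Write the pull-back under $\Pi$ of the volume form of $M$ as $\sum_Ia_I\,dx^I$. By \eqref{E:curr},
\[
\int_{U_i}\chi_iJ_i=\sum_I\int_{M_i}\chi\,(a_I\circ\Phi)\,d\Phi^I\longrightarrow\vol(M).
\]
Hence $\int_{U_i}(1-J_i)\to0$. Since the $J_i$ are uniformly bounded, we deduce that $J_i\to1$ in measure, and then that $|dF_i|^2\to n$ in measure. A matrix with determinant $1$ and squared norm $n$ is a rotation, so (c) follows by compactness.
\end{proof}

From now on $U_i$, $F_i$ and $\chi_i$ are as in Definition \ref{D:meas}. Note that the volumes of the $M_i$ are uniformly bounded, by (a) and (b).

\medskip
\noindent{\bf Step 2.} Strong and weak convergence of forms.

Let $B\subset M$ be open and put $\Omega_i:=F_i^{-1}(B)$. Let $f$ be a function and $\omega$ a $1$-form, both continuous on $\overline B$. We say that functions $f_i$ and $1$-forms $\omega_i$ on $\Omega_i$ converge to them \emph{in measure} if $|f_i-f\circ F_i|$ and $|\omega_i-F_i^*\omega|$ tend to zero in measure. We say that $\omega_i\to\omega$ \emph{strongly} if $\|\omega_i-F_i^*\omega\|_{L^2(\Omega_i)}\to0$.

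Convergence in measure is preserved by continuous operations on functions, by multiplication of forms by functions and, thanks to (c), by scalar products of forms. H\"older's inequality and (b) give two further rules:
\begin{itemize}
\item if $\omega_i\to\omega$ in measure and $\omega_i$ is bounded in $L^q$ for some $q>2$, then $\omega_i\to\omega$ strongly;
\item if $f_i\to f\in C_c(B)$ in measure and $f_i$ is bounded in $L^q$ for some $q>1$, then $\int_{\Omega_i}f_i\to\int_Bf$.
\end{itemize}

For $\eta\in C_c^\infty(B)$ we write
\[
\bar\eta_i:=\eta\circ F_i,\qquad\eta_i:=\chi_i\bar\eta_i .
\]
The function $\eta_i$ is Lipschitz with compact support in $\Omega_i$. The forms $d\eta_i$ are uniformly bounded. By (a), $\eta_i\to\eta$ and $d\eta_i\to d\eta$ in measure.

\begin{lemma}\label{L:weak}
Let $y_i$ be $1$-forms on $\Omega_i$ such that $\|\bar\eta_iy_i\|_{L^2}$ is bounded for every $\eta\in C_c^\infty(B)$. Then there are a subsequence and a $1$-form $y\in L^2_{loc}(B)$, called its \emph{weak limit}, such that
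\[
\int\bar\eta_i\langle y_i,\omega_i\rangle\to\int\eta\langle y,\omega\rangle,\qquad\int\eta^2|y|^2\leq\liminf_i\int\bar\eta_i^2|y_i|^2,
\]
whenever $\eta\in C_c^\infty(B)$ and $\omega_i\to\omega$ strongly.
\end{lemma}

\begin{proof}
Let $\omega$ be continuous with support in a compact set $K\subset B$. Then $\|F_i^*\omega\|_{L^2}\leq C\sup|\omega|$, and $\|F_i^*\omega\|_{L^2}\to\|\omega\|_{L^2}$ by the rules above. By a diagonal argument, the functionals $\omega\mapsto\int\langle y_i,F_i^*\omega\rangle$ converge along a subsequence for all such $\omega$ and $K$. The limit is bounded by $C_K\|\omega\|_{L^2}$, so it is represented by some $y\in L^2_{loc}(B)$. The first assertion now follows from the Cauchy--Schwarz inequality. The second follows from the first by taking $\omega_i=F_i^*\omega$ and maximizing over $\|\omega\|_{L^2}\leq1$.
\end{proof}

\medskip
\noindent{\bf Step 3.} Harmonic forms.

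\begin{lemma}\label{L:harm}
Let $h$ be a harmonic function on a neighbourhood of $\overline B$. Then there are harmonic $1$-forms $\alpha_i$ on $\Omega_i$ converging strongly to $dh$.
\end{lemma}

\begin{proof}
Let $E_i$ be the $L^2$ closure of $\{d\varphi:\varphi\in C_c^\infty(\Omega_i)\}$, and let $\xi_i$ be the orthogonal projection of $F_i^*dh$ on $E_i$. The form $\alpha_i:=F_i^*dh-\xi_i$ is weakly closed and coclosed. By elliptic regularity it is smooth and harmonic.

The form $*dh$ is closed, so $F_i^*(*dh)$ is weakly closed. Hence $\int\xi\wedge F_i^*(*dh)=0$ for all $\xi\in E_i$, and
\[
\|\xi_i\|_{L^2}^2=\int_{\Omega_i}\xi_i\wedge*F_i^*dh=\int_{\Omega_i}\xi_i\wedge\big(*F_i^*dh-F_i^*(*dh)\big).
\]
The form in brackets is uniformly bounded. By (c) it tends to zero in measure, since elements of $SO$ commute with the Hodge star. Thus $\|\xi_i\|_{L^2}\to0$.
\end{proof}

Fix $\delta>0$. We claim that every $x\in M$ is the centre of a ball $B$ with the following property. There are harmonic functions $h^1,\dots,h^n$ near $\overline B$ whose differentials are linearly independent on $\overline B$, and such that
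\begin{equation}\label{E:chart}
\Delta\log|dh^1|+\beta\,\big|d\log|dh^1|\big|^2\leq\rho+\delta\qquad\text{on }B .
\end{equation}
Indeed, take normal coordinates $x^j$ at $x$ with $\Ric(\partial_1,\partial_1)=\rho$ at $x$. Let $h^j$ be harmonic on $B_{2r}(x)$ with boundary values $x^j$. After rescaling this ball to unit size, the metric is Euclidean up to $O(r^2)$ in every $C^k$ norm. Schauder estimates then give $|dh^j-dx^j|=O(r^2)$ and $|\nabla dh^j|=O(r)$ on $\overline{B_r(x)}$. For $r$ small, \eqref{E:chart} holds on $B_r(x)$ by \eqref{E:boch} with $\varepsilon=0$.

Cover $M$ by finitely many such balls $B_a$. Let $\mathcal H$ be the finite family of all the corresponding functions $h^j_a$, each one considered on its own ball.

\medskip
\noindent{\bf Step 4.} The limit inequality.

Choose $\varepsilon_i>0$ with $\varepsilon_i\to0$ and $\varepsilon_i^{2\beta}\max|\rho_i|\to0$. Let $h\in\mathcal H$, let $B$ be its ball, and let $\alpha_i$ be given by Lemma \ref{L:harm}. Set
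\[
s_i:=(|\alpha_i|^2+\varepsilon_i^2)^{1/2},\qquad y_i:=\chi_is_i^\beta(d\log s_i-V_i),\qquad z_i:=\chi_is_i^\beta V_i .
\]
We add a superscript $h$ to these objects when needed. The functions $s_i$ are bounded in $L^2$ and converge in measure to $s:=|dh|$, which is smooth and positive on $\overline B$.

Given $\eta\in C_c^\infty(B)$, multiply \eqref{E:key} by $\eta_i^2$ and integrate by parts. This gives
\begin{equation}\label{E:cacc}
\int\bar\eta_i^2\left(\beta|y_i|^2+\kappa|z_i|^2\right)+\lambda\int\eta_i^2s_i^{2\beta}\leq-2\int\bar\eta_i\langle y_i,s_i^\beta d\eta_i\rangle+o(1).
\end{equation}
Since $\beta<1$, Step 2 shows that $s_i^\beta d\eta_i\to s^\beta d\eta$ strongly and that $\int\eta_i^2s_i^{2\beta}\to\int\eta^2s^{2\beta}$. By the Cauchy--Schwarz inequality, \eqref{E:cacc} bounds $\|\bar\eta_iy_i\|_{L^2}$. If $\kappa>0$ it also bounds $\|\bar\eta_iz_i\|_{L^2}$.

Pass to a subsequence along which, for every $h\in\mathcal H$, the $y_i$ have a weak limit $y$ and, if $\kappa>0$, the $z_i$ have a weak limit $z$. Then
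\begin{equation}\label{E:lim}
\int\eta^2\left(\beta|y|^2+\kappa|z|^2+\lambda s^{2\beta}\right)\leq-\int s^\beta\langle y,d(\eta^2)\rangle\qquad\forall\,\eta\in C_c^\infty(B),
\end{equation}
where the term containing $z$ is omitted if $\kappa=0$. Define $V^h\in L^2_{loc}(B)$ by
\begin{equation}\label{E:defV}
y=s^\beta(d\log s-V^h).
\end{equation}

\medskip
\noindent{\bf Step 5.} Identification of the limit.

The weights $s_i$ may be very small on thin sets, so weighted gradient bounds alone do not identify the limit of a gradient. We get around this by integrating by parts against the harmonic forms themselves.

\begin{proposition}\label{P:ident}
There is a $1$-form $V\in L^2(M)$ such that, for every $h\in\mathcal H$, we have $V^h=V$ on the ball of $h$. If $\kappa>0$, then moreover $z^h=(s^h)^\beta V$.
\end{proposition}

\begin{proof}
Let $O:=B_a\cap B_b$, where possibly $a=b$. In this proof $h,k,\ell$ range over the members of $\mathcal H$ attached to these two balls. On $F_i^{-1}(O)$ consider the smooth positive functions
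\[
S_i:=\sum_k(s_i^k)^{2\beta},\qquad p_i^h:=\frac{(s_i^h)^{2\beta}}{S_i}.
\]
They converge in measure to the analogous functions $S$ and $p^h$ on $O$. We have
\begin{equation}\label{E:dp}
dp_i^h=2\beta\,p_i^h\Big(d\log s_i^h-\sum_kp_i^k\,d\log s_i^k\Big).
\end{equation}
Since $\sum_kp_i^k=1$, we can subtract $V_i$ from each logarithmic derivative in \eqref{E:dp}. This gives
\[
\chi_i\,dp_i^h=\frac{2\beta}{\sqrt{S_i}}\Big(\sqrt{p_i^h}\;y_i^h-p_i^h\sum_k\sqrt{p_i^k}\;y_i^k\Big).
\]
Let $\eta\in C_c^\infty(O)$. The form $\alpha_i^\ell$ is coclosed, so it is orthogonal to $d(\eta_ip_i^h)$. That is,
\begin{equation}\label{E:test}
2\beta\int\bar\eta_i\Big\langle\sqrt{p_i^h}\;y_i^h-p_i^h\sum_k\sqrt{p_i^k}\;y_i^k,\ \frac{\alpha_i^\ell}{\sqrt{S_i}}\Big\rangle=-\int p_i^h\langle d\eta_i,\alpha_i^\ell\rangle .
\end{equation}
Now $|\alpha_i^\ell|/\sqrt{S_i}\leq(s_i^\ell)^{1-\beta}$, which is bounded in $L^{2/(1-\beta)}$, and $0\leq p_i^k\leq1$. So each $y_i^k$ in \eqref{E:test} is paired with a strongly convergent sequence, and Step 2 lets us pass to the limit on both sides. Using \eqref{E:defV} and the identity \eqref{E:dp} for $p^h$, we find
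\[
\int\eta\Big\langle dp^h-2\beta p^h\Big(V^h-\sum_kp^kV^k\Big),\,d\ell\Big\rangle=-\int p^h\langle d\eta,d\ell\rangle=\int\eta\langle dp^h,d\ell\rangle .
\]
The last equality holds because $\ell$ is harmonic. The forms $d\ell$ span the cotangent space at each point of $O$, and $p^h>0$. Hence $V^h=\sum_kp^kV^k$ almost everywhere on $O$, and the right-hand side does not depend on $h$. The forms $V^h$ therefore glue to a form $V\in L^2(M)$.

Suppose now that $\kappa>0$, and take $a=b$. We have $\beta(y_i^h+z_i^h)=\chi_i\,d\big((s_i^h)^\beta\big)$. The same integration by parts gives
\[
\beta\int\bar\eta_i\langle y_i^h+z_i^h,\alpha_i^\ell\rangle=-\int(s_i^h)^\beta\langle d\eta_i,\alpha_i^\ell\rangle .
\]
Here $\alpha_i^\ell\to d\ell$ strongly, and the integrand on the right is bounded in $L^{2/(1+\beta)}$. Passing to the limit as before, we get $\beta(y^h+z^h)=d\big((s^h)^\beta\big)$. By \eqref{E:defV} this means $z^h=(s^h)^\beta V$.
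\end{proof}

\medskip
\noindent{\bf Step 6.} Conclusion.

Take $h=h_a^1$, and write $L:=d\log s$ and $Y:=L-V$. Given $\psi\in C_c^\infty(B_a)$, apply \eqref{E:lim} with $\eta=s^{-\beta}\psi$. Since $s^{2\beta}d(\eta^2)=d(\psi^2)-2\beta\psi^2L$, Proposition \ref{P:ident} gives
\[
\int\psi^2\left(\lambda+\beta|Y|^2-2\beta\langle L,Y\rangle+\kappa|V|^2\right)\leq\int\psi^2\dv L+\int\langle V,d(\psi^2)\rangle .
\]
We have $|Y|^2-2\langle L,Y\rangle=|V|^2-|L|^2$. So by \eqref{E:chart},
\begin{equation}\label{E:final}
\int\psi^2\frac{|V|^2}{\gamma}-\langle V,d(\psi^2)\rangle\leq\int(\rho+\delta-\lambda)\psi^2 .
\end{equation}
Choose $\psi_a\in C_c^\infty(B_a)$ with $\sum_a\psi_a^2=1$, and let $\varphi\in C^\infty(M)$. Inequality \eqref{E:final} is linear in $\psi^2$. Summing it over $\psi=\varphi\psi_a$, we obtain
\[
\int(\rho+\delta-\lambda)\varphi^2\geq\int\varphi^2\frac{|V|^2}{\gamma}-2\varphi\langle V,d\varphi\rangle\geq-\gamma\int|d\varphi|^2 .
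\]
Thus $\lambda_\gamma(M)\geq\lambda-\delta$. Since $\delta>0$ was arbitrary, part (i) of Theorem \ref{T:main} is proved.

\subsection{$(n-2)\gamma>\max\{n-1,4\}\implies$ density}

Here $n\geq3$, and we put $m:=n-2$. We first deform the Euclidean metric inside a ball, and then place many small copies of the deformation in $M$. This scheme is the one used by Lohkamp \cite{Lo} for negative Ricci curvature. The final estimate is of the ``crushed ice'' type, see \cite{RT}.

\medskip
\noindent{\bf Step 1.} A system of differential inequalities.

On $\R\times S^{n-1}$ consider the metric $f(\tau)^2(d\tau^2+g_{S^{n-1}})$ and the form $V=Z(\tau)\,d\tau$. Put $P:=\dot f/f$. The radial and tangential eigenvalues of the Ricci tensor are
\[
-(m+1)\dot Pf^{-2}\qquad\text{and}\qquad\big(m(1-P^2)-\dot P\big)f^{-2}.
\]
Moreover $\dv V=(\dot Z+mPZ)f^{-2}$ and $|V|^2=Z^2f^{-2}$. Therefore $\dv V+|V|^2/\gamma\leq\rho$ if and only if
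\begin{equation}\label{E:sys}
\begin{cases}
(m+1)\dot P+\dot Z\leq G,\\
\dot P+\dot Z\leq G+m(1-P^2),
\end{cases}
\qquad\text{where}\quad G:=-mPZ-\frac{Z^2}{\gamma}.
\end{equation}

\begin{lemma}\label{L:ode}
There is a bounded Lipschitz curve $(P,Z):\R\to(-\infty,1]\times\R$ which solves \eqref{E:sys} almost everywhere, equals $(1,0)$ near $-\infty$, and has $P=1$ and $Z>0$ on $[-2,\infty)$.
\end{lemma}

\begin{proof}
Since $\gamma>4/m$, we can choose $k_0\in(1,2)$ with
\begin{equation}\label{E:k0}
m(k_0-1)>k_0^2/\gamma .
\end{equation}
The concave function $q(k):=(m+1)(k-1)-k^2/\gamma$ is positive at $k_0$. It is also positive at $m+1$, because $\gamma>(m+1)/m$. So there are $k_1>m+1$ and $c>0$ with $q\geq c$ on $[k_0,k_1]$. Let $t_0\in(0,1)$ be small, and put $t_1:=t_0e^{(k_1-k_0)/c}$.

The left-hand sides in \eqref{E:sys} are the derivatives of $A:=(m+1)P+Z$ and $D:=P+Z$. Hence a segment along which both $A$ and $D$ strictly decrease solves \eqref{E:sys}, provided it is run through fast enough. The system is autonomous, so we can concatenate solutions. We start from the constant solution $(1,0)$ and attach five pieces.

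\begin{enumerate}
\item Run quickly along the segment from $(1,0)$ to $(-1,k_0)$. Both $A$ and $D$ strictly decrease, since $k_0<2$.

\item Follow $(P,Z)=(-x,k_0x)$, where $x$ grows at unit speed from $1$ to $1/t_0$. By \eqref{E:k0} we have $G>mx^2$. The right-hand sides in \eqref{E:sys} thus exceed $0$ and $m$. The left-hand sides are $k_0-m-1<0$ and $k_0-1<m$.

\item Follow $(P,Z)=(-1/t,k(t)/t)$, where $k(t):=k_0+c\log(t/t_0)$ and $t$ grows at unit speed from $t_0$ to $t_1$. Here
\[
\dot P=P^2=t^{-2},\qquad\dot Z=(c-k)t^{-2},\qquad G=(mk-k^2/\gamma)t^{-2}.
\]
The two inequalities become $c\leq q(k)$ and $c\leq q(k)+mt^2$. They hold because $k\in[k_0,k_1]$.

\item We have now reached $A=(k_1-m-1)/t_1$ and $D=(k_1-1)/t_1$. If $t_0$ is small enough, then $A>m+2$ and $D>2$. So we can run quickly along the segment ending at $(1,1)$.

\item From then on keep $P=1$ and solve $\dot Z=-mZ-Z^2/\gamma$. The function $Z$ stays positive.
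\end{enumerate}
A translation in $\tau$ completes the proof.
\end{proof}

\medskip
\noindent{\bf Step 2.} A deformation of the Euclidean ball.

\begin{lemma}\label{L:ball}
There are $c_0>0$ and a smooth function $w\geq1$ on $\R^n$, equal to $1$ outside $B_{1/2}$, such that the metric $\hat g:=w^2dx^2$ satisfies
\begin{equation}\label{E:coerc}
\int_{B_1}\left(\gamma|d\varphi|_{\hat g}^2+\rho_{\hat g}\,\varphi^2\right)d\vol_{\hat g}\geq c_0\int_{B_1}\left(|d\varphi|^2+\varphi^2\right)dx\qquad\forall\,\varphi\in C^1(\overline{B_1}).
\end{equation}
\end{lemma}

\begin{proof}
Mollify the curve of Lemma \ref{L:ode} at a scale $\varepsilon<1$, and call the result $(P,Z)$ again. The left-hand sides of \eqref{E:sys} are linear in the derivatives, with constant coefficients. So the new curve solves \eqref{E:sys} up to an error $O(\varepsilon)$, and the error vanishes on a fixed neighbourhood of $-\infty$.

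Identify $\R\times S^{n-1}$ with $\R^n\setminus\{0\}$ through $|x|=e^\tau$, and set
\[
f:=\exp\int_0^\tau P,\qquad w:=fe^{-\tau}=\exp\int_\tau^0(1-P),\qquad u:=\exp\Big(\frac1\gamma\int_0^\tau Z\Big).
\]
Both $w$ and $u$ are constant near the origin, so they are smooth on $\R^n$. Moreover $w\geq1$, with equality for $\tau\geq-1$. On $B_1$, the functions $w$, $u$, $1/u$ and $|du|$ are bounded independently of $\varepsilon$, and $Z(0)$ is bounded below by a positive constant.

By Step 1, the form $V=Z\,d\tau=\gamma\,d\log u$ satisfies $\rho_{\hat g}\geq\dv V+|V|^2/\gamma-C\varepsilon$ on $B_1$. Integrating by parts, with all quantities computed in the metric $\hat g$, we get
\[
\int_{B_1}\gamma|d\varphi|^2+\rho_{\hat g}\,\varphi^2\geq\gamma\int_{B_1}u^2\Big|d\Big(\frac\varphi u\Big)\Big|^2+Z(0)\int_{\partial B_1}\varphi^2-C\varepsilon\int_{B_1}\varphi^2 .
\]
Apply to $\psi=\varphi/u$ the Friedrichs inequality
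\[
\|\psi\|_{H^1(B_1)}^2\leq C\Big(\int_{B_1}|d\psi|^2+\int_{\partial B_1}\psi^2\Big).
\]
It shows that the first two terms on the right add up to at least $2c_0\|\varphi\|_{H^1(B_1)}^2$, with $c_0>0$ independent of $\varepsilon$. For $\varepsilon$ small we obtain \eqref{E:coerc}.
\end{proof}

\medskip
\noindent{\bf Step 3.} Conclusion.

Below, $c$ and $C$ denote positive constants depending only on $(M,g)$ and $\gamma$. Fix $\theta\in(1,\frac{n}{n-2})$. For $R>0$ small put $r:=R^\theta$, and let $\{p_j\}$ be a maximal $R$-separated subset of $M$. The balls $B_r(p_j)$ are disjoint, while the balls $B_R(p_j)$ cover $M$ with bounded overlap. Let $W$ be the union of the balls $B_r(p_j)$. Using normal coordinates at each $p_j$, define
\[
w_R:=w\big(r^{-1}\exp_{p_j}^{-1}(\cdot)\big)\ \text{ on }B_r(p_j),\qquad w_R:=1\ \text{ on }M\setminus W,\qquad g_R:=w_R^2\,g .
\]
Then $w_R$ is smooth, $1\leq w_R\leq\max w$, and $\vol(W)\leq C(r/R)^n\to0$ as $R\to0$.

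In the rescaled normal coordinates at $p_j$, the metrics $r^{-2}g_R$ converge smoothly to $\hat g$ on $\overline{B_1}$, uniformly in $j$. So for $R$ small they satisfy \eqref{E:coerc} with $c_0/2$ in place of $c_0$. Outside $W$ we have $g_R=g$. Scaling back, we find for every $\varphi\in C^\infty(M)$
\begin{equation}\label{E:Q}
\int_M\left(\gamma|d\varphi|_{g_R}^2+\rho_{g_R}\varphi^2\right)d\vol_{g_R}\geq c\Big(\int_M|d\varphi|^2+r^{-2}\int_W\varphi^2\Big)-C\int_M\varphi^2 ,
\end{equation}
where the right-hand side is computed in the metric $g$.

Let $\varphi_j$ be the mean of $\varphi$ on $B_R(p_j)$. The Sobolev--Poincar\'e inequality on this ball reads $\|\varphi-\varphi_j\|_{L^{2n/(n-2)}}^2\leq C\int_{B_R(p_j)}|d\varphi|^2$. By H\"older's inequality on $B_r(p_j)$ it follows that
\[
r^n\varphi_j^2\leq C\int_{B_r(p_j)}\varphi^2+Cr^2\int_{B_R(p_j)}|d\varphi|^2 .
\]
Using the Poincar\'e inequality and $R^2\leq R^nr^{2-n}$, we deduce
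\begin{align*}
\int_{B_R(p_j)}\varphi^2&\leq CR^n\varphi_j^2+CR^2\int_{B_R(p_j)}|d\varphi|^2\\
&\leq CR^nr^{2-n}\Big(\int_{B_R(p_j)}|d\varphi|^2+r^{-2}\int_{B_r(p_j)}\varphi^2\Big).
\end{align*}
Summing over $j$, we see that the right-hand side of \eqref{E:Q} is at least $(c\,r^{n-2}R^{-n}-C)\int_M\varphi^2$. By the choice of $\theta$, we have $r^{n-2}R^{-n}\to\infty$ as $R\to0$. Since $\vol_{g_R}\leq C\vol_g$, we conclude that $\lambda_\gamma(M,g_R)\to+\infty$. This proves part (ii) of Theorem \ref{T:main}, and with it Theorem \ref{T:intro}.

\begin{remark}\label{R:open}
Theorem \ref{T:intro} decides stability under $\VF$ convergence for every $\gamma$ when $n=2$ or $n\geq5$. It does not cover $2<\gamma\leq4$ for $n=3$, nor $\frac32<\gamma\leq2$ for $n=4$. The metrics $g_R$ do not converge uniformly, and we do not know whether stability under uniform convergence persists for $\gamma>\frac{n-1}{n-2}$.
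\end{remark}

\end{document}
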